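# A short proof of convergence to equilibrium for elliptic problems with dynamical boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gal and Meyries proved that solutions of a semilinear elliptic equation with a dissipative dynamical boundary condition converge to a single equilibrium when the nonlinearities are analytic. We prove this theorem with one barrier, the trapezoidal rule and the contraction principle. The only gradient inequality we quote is the finite-dimensional one of Łojasiewicz. Their theorem on the finite-dimensional attractor follows from the same estimates.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary $\Gamma$. Writing $v=u|_\Gamma$, consider
$$
\begin{cases}
\lambda u-\operatorname{div}(d\nabla u)=f(u)&\text{in }\Omega,\\
v'-\operatorname{div}_\Gamma(\delta\nabla_\Gamma v)+d\,\partial_\nu u=g(v)&\text{on }\Gamma,\\
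v(0)=v_0 .
\end{cases}\tag{1}
$$
Here $d\in C^\infty(\overline\Omega)$ is positive. The coefficient $\delta\in C^\infty(\Gamma)$ is either identically zero (put $m=1$) or positive (put $m=2$). For $n<p<\infty$ the phase space is
$$X=W^{m-m/p,\,p}(\Gamma)\subset C(\Gamma).$$
We may assume $p>2$: this is automatic if $n\ge2$, and $X=\mathbb R^2$ for every $p$ if $n=1$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Gamma)$, with a subscript $\Omega$ for $L^2(\Omega)$. The norm of $L^q(\Gamma)$ is $\|\cdot\|_q$. The space $V=\{\psi\in H^1(\Omega):\psi|_\Gamma\in H^{m/2}(\Gamma)\}$ is a Hilbert space with inner product
$$
\mathfrak a(u,\psi)=\int_\Omega(d\,\nabla u\cdot\nabla\psi+\lambda u\psi)+\int_\Gamma\delta\,\nabla_\Gamma u\cdot\nabla_\Gamma\psi .
$$
We assume that $f,g\in C^1(\mathbb R)$ and that, for constants $c_f,\tilde c_f,c_g\ge0$ and $\eta>0$,
$$
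|f'|\le c_f<\lambda,\qquad sf(s)\le\tilde c_f(s^2+1),\qquad sg(s)\le c_g(s^2+1),\tag{H1}
$$
$$
\mathfrak a(\psi,\psi)-\tilde c_f\|\psi\|_\Omega^2-c_g\|\psi\|^2\ge\eta\|\psi\|^2\qquad(\psi\in V).\tag{H2}
$$

A *solution* on $[0,T)$ is a function $u(t)\in V$ whose trace satisfies $v(0)=v_0$ and
$$v\in C([0,T);X)\cap C^1((0,T);L^p(\Gamma))\cap C((0,T);W^{m,p}(\Gamma)),$$
and for which
$$
(v',\psi)+\mathfrak a(u,\psi)=(f(u),\psi)_\Omega+(g(v),\psi)\qquad(\psi\in V,\ 0<t<T).\tag{2}
$$
An *equilibrium* is a time-independent solution.

**Theorem 1.** *Assume (H1) and (H2). For every $v_0\in X$, problem (1) has a unique global solution. If $f$ and $g$ are real analytic, there is an equilibrium, with trace $v_*$, such that*
$$\lim_{t\to\infty}\big(\|v(t)-v_*\|_X+\|v'(t)\|_{L^2(\Gamma)}\big)=0 .$$

For constant $d$ and $\delta\in\{0,1\}$, this is the main convergence theorem of Gal and Meyries [GM, Theorem 5.25]. (We use the numbering of the 2012 preprint.) Their solutions belong to the class above and can cease to exist only by blowing up in $X$, so they coincide with ours.

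### Previous work

Simon [Si] introduced the Łojasiewicz method for evolution equations, and Jendoubi [Je] simplified it. Wu [Wu] and Sprekels and Wu [SW] adapted it to parabolic equations with dynamical boundary conditions.

The only proof of the Gal–Meyries theorem known to me is the original one. It establishes, in turn:

1. $C^\infty$ regularity in space and time;
2. global existence, by Moser–Alikakos iteration;
3. boundedness of the set of equilibria, by a second iteration;
4. existence of a global attractor;
5. uniform $C^k$ bounds on orbits;
6. a Łojasiewicz–Simon inequality for the Wentzell Laplacian, whose core is referred to [SW].

Abstract gradient inequalities [Ch, FM] offer another route to step 6, but they quote the infinite-dimensional argument and give no a priori bounds. Chill and Mildner [CM] showed that, once a gradient inequality is known in the energy topology, compactness of the orbit in the ambient Hilbert space suffices for convergence in that topology.

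### What is new

The contribution is the proof. It also allows variable $d$ and $\delta$, and needs no largeness of $\lambda$ beyond $\lambda>c_f$.

- Steps 1–5 are replaced by one comparison with the solution of a linear stationary problem (Lemma 2). Problem (1) then becomes an equation on $\Gamma$ whose nonlinearity is globally Lipschitz in $L^2$, $L^p$ and $L^\infty$ at once.
- One trapezoidal estimate, (9), provides every chain rule and energy comparison that we need.
- Step 6 is replaced by a complete proof of a gradient inequality on an $L^2(\Gamma)$-ball (Lemma 3). Applying it requires no bounds on derivatives of the orbit.

No result of [GM] is used. Several ideas are borrowed. Truncation has been used with Łojasiewicz inequalities before, for instance in [FS]. Lemma 3 follows Simon's finite-dimensional reduction, in the global form familiar from saddle point reduction [Am]. The trapping argument in Section 5 is Łojasiewicz's, carried out in $L^2$ as in [CM].

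Sections 2–5 prove Theorem 1, and Section 6 derives the attractor theorem. An independent appendix treats the quasilinear local existence theorem of [GM].

### Classical facts used

**(F1) The linear Dirichlet problem.** Write the solution of $\lambda u-\operatorname{div}(d\nabla u)=\phi$, $u|_\Gamma=v$ as $u=Pv+R\phi$. Green's formula gives $R^*=R$ and $P^*=-d\,\partial_\nu R$. By the maximum principle, $P$ and $R$ are positive, $P1\le1$ and $R1\le1/\lambda$. The function $P^*1$ is smooth. Duality and interpolation show that $P$, $P^*$ and $R$ are bounded between the respective $L^q$ spaces for $1\le q\le\infty$, with $\|R\|\le1/\lambda$.

**(F2) The linear boundary operator.** The operator
$$A=-\operatorname{div}_\Gamma(\delta\nabla_\Gamma\,\cdot\,)+d\,\partial_\nu P$$
is an elliptic pseudodifferential operator of order $m$. It is self-adjoint and positive definite on $L^2(\Gamma)$, with domain $H^m(\Gamma)$, compact inverse and smooth eigenfunctions. It maps $W^{m,p}(\Gamma)$ isomorphically onto $L^p(\Gamma)$, where $-A$ generates an analytic semigroup.

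For $m=1$ this is the standard theory of the Dirichlet-to-Neumann operator [Es, ES]; changing $\lambda$ is a bounded perturbation. For $m=2$, $A$ is a first-order perturbation of a smooth elliptic differential operator. Since $X=(L^p,W^{m,p})_{1-1/p,p}$, the semigroup is strongly continuous on $X$, and $\|e^{-tA}\|_{L^p\to X}\le Ct^{-1+1/p}$ for $0<t\le1$.

**(F3) The analytic implicit function theorem** [De, §15]. In the implicit function theorem in Banach spaces, an analytic equation has an analytic solution branch. We also use that superposition with a function analytic on an open interval is analytic on the set of $L^\infty$ functions whose essential range lies in that interval. This follows from Cauchy's estimates on compact subintervals.

**(F4) Łojasiewicz's inequality** [Ło]. If $\gamma$ is real analytic near a critical point $\xi_*\in\mathbb R^k$, there are $\beta\in(1,2]$ and $C$ such that $|\gamma(\xi)-\gamma(\xi_*)|\le C|\nabla\gamma(\xi)|^\beta$ near $\xi_*$.

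## 2. A Lipschitz equation on the boundary

Put $\alpha=\min(c_f,\tilde c_f)<\lambda$. By (H1) there is $b>0$ with
$$
f(s)\operatorname{sgn}s\le\alpha|s|+b,\qquad g(s)\operatorname{sgn}s\le c_g|s|+b .\tag{3}
$$
Given $N>0$, replace $g(s)$ by $g(\max\{-N,\min\{s,N\}\})$. The new function, still called $g$, is globally Lipschitz and satisfies (3) with the same constants. We will see in Section 3 that for large $N$ the solution never reaches the truncation.

Since $c_f<\lambda$, the map $u\mapsto Pv+Rf(u)$ is a contraction of $L^q(\Omega)$ whenever $v\in L^q(\Gamma)$ and $2\le q\le\infty$. Its fixed point $U(v)$ is a Lipschitz function of $v$ and does not depend on $q$. Hence
$$G(v)=g(v)+P^*f(U(v))$$
is globally Lipschitz on each of these spaces $L^q(\Gamma)$.

For $v\in H^m(\Gamma)$ put $M(v)=Av-G(v)$. Then $u=U(v)$ lies in $V$, and Green's formula gives
$$
\mathfrak a(u,\psi)-(f(u),\psi)_\Omega-(g(v),\psi)=(M(v),\psi)\qquad(\psi\in V).\tag{4}
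$$
Testing (2) with $\psi\in H_0^1(\Omega)$ forces $u=U(v)$. So the truncated problem is equivalent to $u=U(v)$ together with
$$v'+Av=G(v),\qquad v(0)=v_0.\tag{5}$$

Since $-A$ generates an analytic semigroup on $L^p$ and $G$ is globally Lipschitz, (5) has a unique global solution in $L^p$, classical for $t>0$ [Pa, §6.3]. By (F2) and the formula
$$v(t)=e^{-tA}v_0+\int_0^te^{-(t-s)A}G(v(s))\,ds,$$
it is continuous in $X$. The same formula and Gronwall's lemma show that any two solutions satisfy
$$
\|v(t)-\tilde v(t)\|_Y\le C\|v(s)-\tilde v(s)\|_Y\qquad(s\le t\le s+1),\tag{6}
$$
first for $Y=L^2$ and $Y=L^p$, and then, by (F2), for $Y=X$. Likewise,
$$
\|v(t+1)-\tilde v(t+1)\|_X\le C_0\|v(t)-\tilde v(t)\|_p .\tag{7}
$$

## 3. The barrier

Set
$$Q(u,\psi)=\mathfrak a(u,\psi)-\alpha(u,\psi)_\Omega-c_g(u,\psi),\qquad \ell(\psi)=\int_\Omega\psi+\int_\Gamma\psi .$$
By (H2), $Q(\psi,\psi)\ge\eta\|\psi\|^2$. Therefore $Q$ is coercive:
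$$(1+c_g/\eta)\,Q(\psi,\psi)\ge Q(\psi,\psi)+c_g\|\psi\|^2\ge(1-\alpha/\lambda)\,\mathfrak a(\psi,\psi).$$
Let $h\in V$ solve $Q(h,\cdot)=\ell$. If tildes denote the operators of (F1) and (F2) with $\lambda-\alpha$ in place of $\lambda$, this means
$$h=\tilde P(h|_\Gamma)+\tilde R1,\qquad(\tilde A-c_g)h|_\Gamma=1+\tilde P^*1 .$$
So $h\in C^\infty(\overline\Omega)$ by linear elliptic regularity. Moreover $h\ge1/\lambda$, because $\psi=(1-\lambda h)^+$ satisfies
$$Q(\psi,\psi)=Q(1,\psi)-\lambda\ell(\psi)\le0 .$$
Put $\sigma=1/\max h$. None of $b$, $h$, $\sigma$ depends on $N$.

**Lemma 2.** *If $k\ge0$ and $|v_0|\le(b+k)h$ on $\Gamma$, then for all $t>0$*
$$|u(t)|\le(b+ke^{-\sigma t})\,h\quad\text{in }\Omega\text{ and on }\Gamma.$$

*Proof.* Let $\mu(t)=b+ke^{-\sigma t}$ and test (2) with $\psi=(u-\mu h)^+\in V$. Since $u>0$ wherever $\psi>0$, (3) gives
$$(v',\psi)+Q(u,\psi)\le b\,\ell(\psi).$$
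Now $Q(u,\psi)=Q(\psi,\psi)+\mu\ell(\psi)$ and $-\mu'h\le\mu-b$. Hence
$$\tfrac12\tfrac{d}{dt}\|\psi\|^2+Q(\psi,\psi)\le(b-\mu)\ell(\psi)-\mu'(h,\psi)\le0 .$$
As $\|\psi(t)\|\to0$ for $t\to0$, we get $\|\psi\|\equiv0$. Then $Q(\psi,\psi)\le0$, so $\psi=0$. The same argument applies to $-u$. ∎

Take $k=\lambda\|v_0\|_\infty$ and $N=1+(b+k)\max h$. Then
$$|u(t)|\le N-1\quad\text{in }\Omega\text{ and on }\Gamma\qquad(t>0),\tag{8}$$
so $u$ is a global solution of the original problem. Any two solutions of the original problem have bounded traces on compact time intervals. There they solve a common truncated problem, so they agree if their initial values do. This proves the first assertion of Theorem 1. We keep the truncated $g$ from now on.

## 4. The gradient inequality

Let $\hat f$ and $\hat g$ be primitives of $f$ and $g$, and define
$$E(v)=\tfrac12\mathfrak a(u,u)-\int_\Omega\hat f(u)-\int_\Gamma\hat g(v),\qquad u=U(v).$$
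For all $v,w\in H^m(\Gamma)$ we have the *trapezoidal estimate*
$$
\Big|E(v)-E(w)-\tfrac12\big(M(v)+M(w),\,v-w\big)\Big|\le C\|v-w\|^2 .\tag{9}
$$
Indeed, let $u=U(v)$ and $z=U(w)$. The quadratic terms differ by exactly $\frac12\mathfrak a(u+z,u-z)$. Since $f$ is Lipschitz,
$$\hat f(s)-\hat f(r)=\tfrac12(f(s)+f(r))(s-r)+O(|s-r|^2)$$
uniformly in $s$ and $r$, and the same holds for $g$. Now apply (4) to $v$ and to $w$ with $\psi=u-z$, and use $\|u-z\|_\Omega\le C\|v-w\|$.

**Lemma 3.** *Let $f$ be analytic on $\mathbb R$ and $g$ on $(-N,N)$. Suppose $M(v_*)=0$ and $\|v_*\|_\infty<N$. Then there are $\beta\in(1,2]$, $\rho\in(0,1]$ and $C$ such that*
$$|E(v)-E(v_*)|\le C\|M(v)\|^\beta\qquad\text{for all }v\in H^m(\Gamma)\text{ with }\|v-v_*\|<\rho .$$

*Proof. Reduction to finite dimensions.* Let $L>0$ be a Lipschitz constant of $G$ on $L^2(\Gamma)$. Let $Z$ be the finite-dimensional span of the eigenfunctions of $A$ with eigenvalue at most $2L$, and let $\Pi$ be the orthogonal projection onto $Z$. Then $K=A^{-1}(I-\Pi)$ has norm at most $1/(2L)$ on $L^2$.

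By the contraction principle, for each $\xi\in Z$ the equation
$$w=\xi+KG(w)\tag{10}$$
has a unique solution $w(\xi)\in L^2$, which is Lipschitz in $\xi$. It lies in $H^m$, and
$$\Pi w(\xi)=\xi,\qquad M(w(\xi))=A\xi-\Pi G(w(\xi))\in Z.\tag{11}$$
Put $\gamma(\xi)=E(w(\xi))$. By (9) and (11),
$$\gamma(\xi)-\gamma(\zeta)=\tfrac12\big(M(w(\xi))+M(w(\zeta)),\,\xi-\zeta\big)+O(\|\xi-\zeta\|^2).$$
Thus $\nabla\gamma(\xi)=M(w(\xi))$. For $\xi_*=\Pi v_*$ we have $w(\xi_*)=v_*$, so $\xi_*$ is a critical point of $\gamma$.

*Analyticity.* The map $U:L^\infty(\Gamma)\to L^\infty(\Omega)$ is analytic by (F3), because $I-Rf'(u)$ is invertible by a Neumann series. Hence $G:L^\infty\to L^\infty$ is analytic near $v_*$. The operator $K$ is compact on $L^\infty$, since it maps $L^\infty$ boundedly into $W^{m,p}$.

Difference quotients give $\|KG'(v_*)z\|\le\frac12\|z\|$ for $z\in L^\infty$. So $I-KG'(v_*)$ is injective on $L^\infty$, and hence invertible by the Fredholm alternative. By (F3), equation (10) has an analytic $L^\infty$-valued solution branch near $\xi_*$. By uniqueness in $L^2$, this branch is $w(\xi)$. Now (11) shows that $\nabla\gamma$, and therefore $\gamma$, is analytic near $\xi_*$.

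*Comparison.* Given $v\in H^m$, put $\xi=\Pi v$ and $w=w(\xi)$. Then
$$v=\xi+KG(v)+KM(v),\qquad M(w)=\Pi\big(M(v)+G(v)-G(w)\big).$$
The first identity and (10) give $\|v-w\|\le\|M(v)\|/L$. The second then gives $\|M(w)\|\le2\|M(v)\|$.

Choose $\rho\le1$ so that (F4) holds for $\|\xi-\xi_*\|<\rho$. If $\|v-v_*\|<\rho$, then (9) and (F4) yield
$$|E(v)-E(v_*)|\le|E(v)-E(w)|+|\gamma(\xi)-\gamma(\xi_*)|\le C\|M(v)\|^2+C\|M(v)\|^\beta .$$
This proves the claim when $\|M(v)\|\le1$. When $\|M(v)\|>1$, applying (9) to $v$ and $v_*$ gives $|E(v)-E(v_*)|\le C\|M(v)\|\le C\|M(v)\|^\beta$. ∎

## 5. Convergence

**A limit point.** Along the solution, $M(v)=-v'$. Apply (9) to $v(t+\varepsilon)$ and $v(t)$, divide by $\varepsilon$ and let $\varepsilon\to0$. This gives
$$\tfrac{d}{dt}E(v(t))=-\|v'(t)\|^2 .\tag{12}$$
By (8), $E(v(t))$ is bounded below, so $\int_1^\infty\|v'\|^2\,dt<\infty$. Choose $t_j\to\infty$ with $\|v'(t_j)\|\to0$. Since
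$$v(t_j)=A^{-1}\big(G(v(t_j))-v'(t_j)\big)$$
and $A^{-1}$ is compact, we may assume that $v(t_j)\to v_*$ in $L^2$.

Then $\|v_*\|_\infty\le N-1$ and $v_*=A^{-1}G(v_*)\in W^{m,p}(\Gamma)$. So $U(v_*)$ is an equilibrium of the original problem. By (9), $E(v(t_j))\to E(v_*)$. Hence $e(t)=E(v(t))-E(v_*)$ decreases to $0$.

**Convergence in $L^2$.** If $e$ vanishes at some time, then by (12) $v$ is eventually equal to $v_*$. Otherwise put $\theta=1-1/\beta>0$. Whenever $\|v(t)-v_*\|<\rho$, Lemma 3 and (12) give
$$-(e^\theta)'=\theta e^{-1/\beta}\|v'\|^2\ge c\|v'\|$$
with a constant $c>0$. So from time $t_j$ on, as long as $v$ stays in this ball,
$$\|v(t)-v_*\|\le\varepsilon_j:=\|v(t_j)-v_*\|+e(t_j)^\theta/c .$$
Once $\varepsilon_j<\rho$, the solution cannot leave the ball, and the bound holds for all $t\ge t_j$. Since $\varepsilon_j\to0$, we get $v(t)\to v_*$ in $L^2$.

**Convergence in $X$.** By (8), $v(t)\to v_*$ in $L^p$ as well. Estimate (7) with $\tilde v\equiv v_*$ gives $v(t)\to v_*$ in $X$.

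**The time derivative.** Apply (6) in $L^2$ to $v$ and $v(\cdot+\varepsilon)$, divide by $\varepsilon$ and let $\varepsilon\to0$. This gives $\|v'(t)\|\le C\|v'(s)\|$ for $0<s\le t\le s+1$. Hence
$$\|v'(t)\|^2\le C^2\int_{t-1}^t\|v'(s)\|^2\,ds\longrightarrow0 .$$
This completes the proof of Theorem 1. ∎

## 6. The attractor

The same estimates give [GM, Theorem 5.16]. Analyticity is not needed here.

**Theorem 4.** *Under (H1) and (H2), the semiflow $S(t)v_0=v(t)$ has a global attractor $\mathcal A$ in $X$. It has finite box-counting dimension, hence finite Hausdorff dimension, and it equals the unstable set of the set of equilibria.*

*Proof.* One value of $N$ serves all data in a bounded subset of $X$, so $S(t)$ is continuous by (6). By Lemma 2, the set $\mathcal O=\{v\in X:|v|\le(b+1)h\}$ is positively invariant and absorbs bounded sets. Fix $N>(b+1)\max h$.

By (7), $S(1)\mathcal O$ is bounded in $X$, hence totally bounded in $L^p$. By (7) again, the absorbing set $S(2)\mathcal O$ is totally bounded in $X$. A continuous semiflow with a compact absorbing set has a global attractor [Te, Theorem I.1.1], and here $\mathcal A\subset\mathcal O$.

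For the dimension we use a covering argument going back to Ladyzhenskaya. Cover the closed unit ball of $X$ by $J$ sets of $L^p$-diameter at most $1/(2C_0)$. By (7), a subset of $\mathcal A$ of $X$-diameter at most $r$ splits into $J$ pieces whose images under $S(1)$ have $X$-diameter at most $r/2$. Since $S(1)\mathcal A=\mathcal A$, the attractor is covered by $J^k$ sets of diameter at most $2^{-k}\operatorname{diam}\mathcal A$, for every $k$. Its dimension is therefore at most $\log_2J$.

Finally, $X\subset H^{m/2}(\Gamma)$, so $U:X\to V$ and $E:X\to\mathbb R$ are continuous. By (12), $E$ is a strict Lyapunov function on $\mathcal O$. An attractor that carries such a function is the unstable set of the equilibria [Te, Theorem VII.4.1]. ∎

## Appendix. The quasilinear local theorem

This appendix is not used above. Theorem 4.9 of [GM] concerns
$$\lambda u-\operatorname{div}(d\nabla u)=F(u),\qquad v'-\operatorname{div}_\Gamma(\delta(\cdot,v)\nabla_\Gamma v)+\mathcal B(u)=\mathcal G(v),$$
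where $\delta\ge\delta_*>0$ is smooth. Let $p>n+1$, $X=W^{2-2/p,p}(\Gamma)\subset C^1(\Gamma)$ and $Y=H^{2-1/p,p}(\Omega)$. The map $F:Y\to L^p(\Omega)$ is Lipschitz. The maps $\mathcal B:Y\to L^p(\Gamma)$ and $\mathcal G:X\to L^p(\Gamma)$ are locally Lipschitz, which we read as Lipschitz on bounded sets. Put
$$\mathbb E_T=W^{1,p}(0,T;L^p(\Gamma))\cap L^p(0,T;W^{2,p}(\Gamma))\cap C([0,T];X),$$
with the sum of the three norms. Let $|\cdot|_T$ be the norm of $L^p((0,T)\times\Gamma)$.

**Proposition 5.** *For large $\lambda$ this problem generates a local semiflow $S$ on $X$. For $T$ below the maximal existence time $t^+$,*
$$v\in\mathbb E_T,\qquad u\in C([0,T];Y)\cap L^p(0,T;W^{2,p}(\Omega)).$$
*If $t^+<\infty$, then $\|v(t)\|_X\to\infty$ as $t\to t^+$. If $t>0$ and the orbits of a set $D$ are uniformly bounded in $X$ on $[0,t]$, then $S(t)D$ is relatively compact.*

In [GM], compactness is asserted whenever $D$ is bounded and its orbits exist on a common interval beyond $t$. That stronger assertion is false. Take $\delta=1$, $F=0$ and $\mathcal B=0$. Let $\Pi$ project orthogonally onto the span of two eigenfunctions of $\Delta_\Gamma$, identify this span with $\mathbb C$, and put $\mathcal G(v)=(\Pi v)^2-\Delta_\Gamma\Pi v$, with the complex square. On the span the equation is $z'=z^2$. The data $1+i/k$ are bounded and give global solutions, but $|z(1)|\ge k$.

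*Proof.* We use the contraction scheme of Clément and Li [CL], and a time weight in the spirit of [KPW].

Linear elliptic estimates and interpolation show that $P:X\to Y$ is bounded and that $\|R\|_{L^p\to Y}\le C\lambda^{-1/(2p)}$ for large $\lambda$. So for large $\lambda$, the equation $u=Pv+RF(u)$ defines a Lipschitz map $U:X\to Y$. It also gives the stated regularity of $u$ once $v\in\mathbb E_T$. With $a(v)=\delta(\cdot,v)$, the problem becomes
$$v'-a(v)\Delta_\Gamma v=H(v):=\mathcal G(v)-\mathcal B(U(v))+\nabla_\Gamma a(v)\cdot\nabla_\Gamma v,$$
where $H:X\to L^p$ is Lipschitz on bounded sets.

Let $\|v_0\|_X\le r$ and $a_0=a(v_0)$. The operator $a_0\Delta_\Gamma$ generates a symmetric Markov semigroup for the measure $a_0^{-1}dS$, and its $L^p$-domain is $W^{2,p}$. By Lamberton's theorem [La], generators of such semigroups have maximal $L^p$-regularity. That is, the linear Cauchy problem is uniquely solvable in $\mathbb E_T$, with
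$$\|y\|_{\mathbb E_T}\le C_r\big(|y'-a_0\Delta_\Gamma y|_T+\|y(0)\|_X\big)\qquad(T\le1).\tag{13}$$
The constant depends only on $r$, by a Neumann series and the compactness of the closure of these coefficients in $\{a\in C(\Gamma):a\ge\delta_*\}$.

Since $\|y(t)-y(0)\|_p\le T^{1-1/p}\|y\|_{\mathbb E_T}$, interpolation with $X$ gives
$$\sup_t\|y(t)-y(0)\|_\infty\le\varepsilon(T)\|y\|_{\mathbb E_T},\qquad\varepsilon(T)\to0\text{ as }T\to0.\tag{14}$$
Put $\mathcal N(v)=(a(v)-a_0)\Delta_\Gamma v+H(v)$ and fix $\rho\ge C_r(r+1)$. Let $v,w\in\mathbb E_T$ have norm at most $\rho$, with $v(0)=v_0$, and let $z=v-w$. Then
$$\mathcal N(v)-\mathcal N(w)=(a(v)-a_0)\Delta_\Gamma z+(a(v)-a(w))\Delta_\Gamma w+H(v)-H(w).$$
Let $\chi=1$ or $\chi=t$, and apply (14) to $v$ and to $\chi z$. For $T$ small, depending only on $r$ and $\rho$, we get $|\mathcal N(v)|_T\le1$ and
$$|\chi(\mathcal N(v)-\mathcal N(w))|_T\le\frac1{2C_r}\|\chi z\|_{\mathbb E_T}+C\|(\chi z)(0)\|_X .\tag{15}$$

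With $\chi=1$, (13) and (15) give existence by contraction, Lipschitz dependence on the data, and uniqueness, since $\rho$ may be enlarged. The existence time depends only on $r$, so iteration gives the local semiflow and the blow-up criterion.

With $\chi=t$ and $v,w$ two solutions, apply (13) to $tz$. This gives $T\|z(T)\|_X\le2C_r|z|_T$. Bounded subsets of $\mathbb E_T$ are totally bounded for $|\cdot|_T$, by Rellich's theorem. So $S(T)$ maps the ball of radius $r$ to a relatively compact set for all small $T>0$. Apply this to $S(t-T)D$. ∎
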